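\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\eps}{\varepsilon}

\title{Wild $SL_k$-Tilings and Sheared Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In an $SL_k$-tiling of the plane every adjacent minor of order $k$ is one. The tiling is tame if the adjacent minors of order $k+1$ vanish, and wild otherwise. Peterson and Serhiyenko classified the tame integer tilings by pairs of paths in $\Z^k$. We remove the tameness hypothesis and allow entries in any commutative ring: all $SL_k$-tilings correspond bijectively to pairs of paths together with shear parameters, and these parameters are the minors of order $k+1$. We deduce that the variety of $m\times n$ matrices whose adjacent minors of order $k$ are all one has dimension $\frac{k-1}{2k}mn+O(m+n)$. We also show that the largest density of nonzero adjacent minors of order $k+1$ in an integer tiling is $1-\Theta(1/k)$.
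\end{abstract}

\maketitle

\section{Introduction}

A \emph{frieze} is a band of numbers, bordered by ones, in which each diamond of four neighbors has determinant one. Conway and Coxeter \cite{CC73} classified the positive integer friezes by triangulated polygons, and the subject was later tied to cluster algebras and quiver representations \cite{CC06}. Replacing $2\times2$ determinants by $k\times k$ determinants gives $SL_k$-friezes, which are related to difference equations \cite{MGOST14} and to Grassmannians \cite{BFGST21}. Removing the borders gives the $SL_k$-tilings of Bergeron and Reutenauer \cite{BR10}, the arrays $\M=(m_{ij})_{i,j\in\Z}$ whose adjacent $k\times k$ minors equal $1$. A tiling is \emph{tame} if its adjacent $(k+1)\times(k+1)$ minors vanish, and \emph{wild} otherwise.

Tame tilings are well understood. They are parametrized by linear recurrences in \cite{BR10}, and for $k=2$ Short \cite{Sho23} identified them with pairs of paths in the Farey graph. Still for $k=2$, his theorem has been carried over to other rings \cite{FKST23,SSZ23}, and to tame integer arrays whose adjacent $2\times2$ minors equal an arbitrary constant \cite{KSSZ26}. For general $k$, a \emph{path} is a bi-infinite sequence of vectors in which any $k$ consecutive terms have determinant $1$. Peterson and Serhiyenko \cite{PS25} proved that the formula $m_{ij}=\det(\gamma_i,\dots,\gamma_{i+k-2},\delta_j)$ gives a bijection from pairs of paths $(\gamma,\delta)$ in $\Z^k$, modulo $SL_k(\Z)$, to tame integer $SL_k$-tilings.

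Much less is known without tameness. Cuntz \cite{Cun17} encoded friezes as walks in a graph of possible rows, and found wild $SL_3$-friezes with positive entries. Zabolotskii \cite{Zab25} proved that the largest density of nonzero adjacent $3\times3$ minors in an integer $SL_2$-tiling is $2/5$, and announced a Farey model for arbitrary $SL_2$-tilings. The work closest to ours is that of Eickhoff \cite{Eic26}. He describes wild integer $SL_2$-friezes as chains of tame friezes in which neighbors share a row, and he determines when two tame friezes share a row. We know of no parametrization of wild tilings for $k\geq3$.

In this paper we treat all $SL_k$-tilings, for every $k\geq2$ and over every commutative ring $R$. Like Cuntz and Eickhoff, we proceed one row at a time. Given a path $\delta$ in $R^k$, a vector $v$ and scalars $\tau=(\tau_l)_{l\in\Z}$, define the \emph{shear} of $\delta$ along $v$ by
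\[
\Sh(\delta;v,\tau)_j=\delta_j+\Big(\sum_{1\leq l<j}\tau_l\det(\delta_j,\delta_{l+1},\dots,\delta_{l+k-1})\Big)v .
\]
For $j\leq0$ the sum means minus the sum over $j\leq l\leq0$. The shear is \emph{allowed} if
\[
\tau_l\det(v,\delta_{l+1},\dots,\delta_{l+k-1})=0\qquad\text{for all }l.
\]
Over $\Z$, this says that $\tau_l$ is arbitrary if $v$ lies on the hyperplane spanned by $\delta_{l+1},\dots,\delta_{l+k-1}$, and is zero otherwise. An allowed shear is again a path. Now let $\gamma,\delta$ be paths, and let $t=(t_{ij})_{i,j\in\Z}$ be an array with rows $t_i$. Put $\delta^1=\delta$, $v_i=\gamma_{i+k-1}$ and
\begin{equation}\label{eq:rec}
\delta^{i+1}=\Sh(\delta^i;v_i,t_i)\quad(i\geq1),\qquad
\delta^{i}=\Sh(\delta^{i+1};v_i,-t_i)\quad(i\leq0).
\end{equation}
We call $(\gamma,\delta,t)$ \emph{admissible} if all these shears are allowed, and write $\A_k(R)$ for the set of admissible triples. The group $SL_k(R)$ acts on $\gamma$ and $\delta$ and fixes $t$. Our main result is the following.

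\begin{theorem}\label{thm:main}
For every commutative ring $R$ and every $k\geq2$, the map
\begin{align*}
\Phi:\A_k(R)/SL_k(R)&\to\{\text{all $SL_k$-tilings over }R\},\\
(\gamma,\delta,t)&\mapsto\M=(m_{ij}),\qquad m_{ij}=\det(\gamma_i,\dots,\gamma_{i+k-2},\delta^i_j),
\end{align*}
is a bijection. The adjacent $(k+1)\times(k+1)$ minor of $\M$ with top left entry $m_{ij}$ equals $t_{ij}$.
\end{theorem}

The main theorem of \cite{PS25} is the case $R=\Z$, $t=0$, and our proof does not rely on it. Admissibility is a recursive condition, but there are no equations to solve. Once the earlier shears are fixed, the entries of the next row of $t$ are chosen independently of one another, each from an explicit ideal, and every choice can be continued.

The bijection lets us measure how much the tameness hypothesis leaves out. For a field $K$, let $X_{m,n}$ be the variety of $m\times n$ matrices over $K$ whose adjacent $k\times k$ minors all equal $1$. By the recurrences of \cite{BR10}, the tame matrices depend on $(k-1)(m+n-k+1)$ parameters. The whole variety is far larger.

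\begin{theorem}\label{thm:dim}
For every field $K$ and all $m,n\geq k\geq2$,
\[
\Big|\dim X_{m,n}-\frac{k-1}{2k}\,mn\Big|\leq4k(m+n).
\]
\end{theorem}

Finally, we consider Zabolotskii's density problem for higher $k$. Let $\rho_k$ be the supremum, over all integer $SL_k$-tilings, of the upper density of the nonzero adjacent $(k+1)\times(k+1)$ minors. Thus $\rho_2=2/5$.

\begin{theorem}\label{thm:dens}
For all $k\geq2$ we have $1-\frac8k\leq\rho_k\leq1-\frac1k$. If $k\geq6$ and $k\equiv2\pmod4$, then $\rho_k\geq1-\frac1{k-2}$.
\end{theorem}

We do not determine $\rho_k$ exactly for any $k\geq3$.

\medskip

Section~\ref{sec:back} fixes notation and collects the facts we need about minors and friezes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:bij}. Section~\ref{sec:app} applies it to rigidity, periodicity, wild friezes, and arrays whose minors equal a constant other than $1$. Theorems~\ref{thm:dim} and~\ref{thm:dens} are proved in Sections~\ref{sec:dim} and~\ref{sec:dens}.

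\section{Background}\label{sec:back}

Throughout, $R$ is a commutative ring with identity and $k\geq2$. We write $[n]=\{1,\dots,n\}$ and $[i]^p=\{i,\dots,i+p-1\}$. Vectors are columns, covectors are rows, and $e_1,\dots,e_k$ is the standard basis of $R^k$.

\subsection{Tilings}

For an array $\M$, let $\M^{(p)}_{ij}$ be the minor on rows $[i]^p$ and columns $[j]^p$. The Desnanot--Jacobi identity states that
\begin{equation}\label{eq:DJ}
\M^{(k+1)}_{ij}\M^{(k-1)}_{i+1,j+1}=\M^{(k)}_{ij}\M^{(k)}_{i+1,j+1}-\M^{(k)}_{i,j+1}\M^{(k)}_{i+1,j}.
\end{equation}

\begin{definition}
An array $\M$ over $R$ is an \emph{$SL_k$-tiling} if $\M^{(k)}_{ij}=1$ for all $i,j\in\Z$. A position $(i,j)$ is \emph{wild} if $\M^{(k+1)}_{ij}\neq0$. We write $d_{ij}=\M^{(k-1)}_{i+1,j+1}$.
\end{definition}

Two elementary observations will be useful.

\begin{lemma}\label{lem:scale}
Suppose that $\M^{(k)}_{ij}=\alpha_i\beta_j$ for all $i,j$, where the $\alpha_i$ and $\beta_j$ are units. Then $\M$ becomes an $SL_k$-tiling after its rows and columns are multiplied by suitable units. This does not change which minors vanish.
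\end{lemma}

\begin{proof}
Set $u_1=\dots=u_{k-1}=1$ and solve $u_i\cdots u_{i+k-1}=\alpha_i^{-1}$ recursively in both directions. Multiply row $i$ by $u_i$, and treat the columns in the same way.
\end{proof}

\begin{lemma}\label{lem:extend}
If $m,n\geq k$, then every $m\times n$ matrix whose adjacent $k\times k$ minors equal $1$ is a block of an $SL_k$-tiling.
\end{lemma}

\begin{proof}
Append $(-1)^{k-1}$ times the $k$-th column from the right, and prepend $(-1)^{k-1}$ times the $k$-th column from the left. The new adjacent $k\times k$ minors equal $1$. Repeat indefinitely, and then do the same with the rows.
\end{proof}

\subsection{Paths and friezes}

\begin{definition}
A sequence $\gamma=(\gamma_i)_{i\in\Z}$ in $R^k$ is a \emph{path} if $\det(\gamma_i,\dots,\gamma_{i+k-1})=1$ for all $i$. Paths of covectors are defined in the same way.
\end{definition}

The \emph{quiddity} of a triangulated $r$-gon is the $r$-periodic sequence $(p_i)$ that counts the triangles at each vertex. We use the theorem of Conway and Coxeter in the following form.

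\begin{theorem}[\cite{CC73}]\label{thm:CC}
Let $(p_i)$ be the quiddity of a triangulated $r$-gon, and let $x$ be a path in $\Z^2$ with $x_{i-1}+x_{i+1}=p_ix_i$. Then $x_{i+r}=-x_i$, and $\det(x_i,x_j)>0$ whenever $0<j-i<r$.
\end{theorem}

\section{The Bijection}\label{sec:bij}

We first discuss dual paths and shears. We then show that $\Phi$ is well defined and construct its inverse.

\subsection{Dual paths}

To a path $\gamma$ we attach the covectors
\[
\gamma_i^\vee(x)=\det(\gamma_i,\dots,\gamma_{i+k-2},x),\qquad
\gamma_i^*(x)=\det(x,\gamma_{i+1},\dots,\gamma_{i+k-1}).
\]
Note that $\gamma_i^*=(-1)^{k-1}\gamma_{i+1}^\vee$. Let $G_i$ be the matrix with rows $\gamma_i^\vee,\dots,\gamma_{i+k-1}^\vee$. The next lemma is a form of the projective duality used in \cite{BR10,MGOST14}.

\begin{lemma}\label{lem:dual}
The map $\gamma\mapsto\gamma^\vee$ is a bijection from paths to paths of covectors, and $G_i\gamma_{i+k-1}=e_1$. The sequence $\gamma^*$ is also a path of covectors.
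\end{lemma}

\begin{proof}
Call a sequence of covectors $\phi$ and a sequence of vectors $\gamma$ \emph{paired} if, for all $a$,
\[
\phi_a(\gamma_b)=0\quad(a\leq b\leq a+k-2),\qquad\phi_a(\gamma_{a+k-1})=1 .
\]
In that case the matrix $\big(\phi_{i+a}(\gamma_{i+k-1+b})\big)_{0\leq a,b<k}$ is upper unitriangular. Hence $\phi$ is a path if and only if $\gamma$ is.

If $\gamma$ is a path, the conditions prescribe $\phi_a$ on a basis, and the only solution is $\phi=\gamma^\vee$. If $\phi$ is a path, the conditions say that the basis $\phi_i,\dots,\phi_{i+k-1}$ takes the values $1,0,\dots,0$ on $\gamma_{i+k-1}$, so there is exactly one solution $\gamma$. The last claim holds because $(-1)^{k(k-1)}=1$.
\end{proof}

\subsection{Shears}

Fix a path $\delta$, a vector $v$ and a sequence $\tau\in R^\Z$. Define covectors $\lambda_j$ by
\begin{equation}\label{eq:lambda}
\lambda_1=0,\qquad\lambda_{j+1}-\lambda_j=\tau_j\delta_j^*.
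\end{equation}
Then $\Sh(\delta;v,\tau)_j=\delta_j+\lambda_j(\delta_j)v$, and the shear is allowed exactly when $\tau_j\delta_j^*(v)=0$ for all $j$. Equivalently, $\lambda_j(v)=0$ for all $j$.

\begin{lemma}\label{lem:shear}
Let $\delta'=\Sh(\delta;v,\tau)$.
\begin{enumerate}
\item[(a)] For $b\in[j]^k$ we have $\lambda_b(\delta_b)=\lambda_j(\delta_b)$, and so $\delta'_b=(I+v\lambda_j)\delta_b$. In particular $\delta'_b=\delta_b$ for $b\in[k]$.
\item[(b)] The sequence $\delta'$ is a path if and only if the shear is allowed.
\item[(c)] If the shear is allowed, then
\[
(\delta')_j^*=\delta_j^*-\delta_j^*(v)\lambda_j,\qquad(\delta')_j^*(v)=\delta_j^*(v),\qquad\tau_j(\delta')_j^*=\tau_j\delta_j^* .
\]
Moreover, $\Sh(\delta';v,-\tau)$ is allowed and equals $\delta$.
\item[(d)] Every sequence $(\delta_j+c_jv)_{j\in\Z}$ with $c_1=\dots=c_k=0$ is a shear of $\delta$ along $v$.
\end{enumerate}
\end{lemma}

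\begin{proof}
(a) The difference $\lambda_b-\lambda_j$ is a combination of the $\delta_l^*$ with $j\leq l<b$. Each of these vanishes on $\delta_b$, because $l+1\leq b\leq l+k-1$.

(b) By (a), $\det(\delta'_j,\dots,\delta'_{j+k-1})=\det(I+v\lambda_j)=1+\lambda_j(v)$.

(c) Since $\lambda_j(v)=0$, the matrix $I+v\lambda_j$ has determinant $1$ and inverse $I-v\lambda_j$. Thus (a) gives $(\delta')_j^*=\delta_j^*(I-v\lambda_j)$, which is the first formula. The other two follow from $\lambda_j(v)=0$ and $\tau_j\delta_j^*(v)=0$. Consequently the covectors \eqref{eq:lambda} attached to $\delta'$ and $-\tau$ are the $-\lambda_j$. They vanish on $v$, and $\delta'_j-\lambda_j(\delta'_j)v=\delta_j$.

(d) Let $\lambda_j$ be the covector with $\lambda_j(\delta_b)=c_b$ for $b\in[j]^k$. Then $\lambda_1=0$. The covector $\lambda_{j+1}-\lambda_j$ vanishes on $\delta_{j+1},\dots,\delta_{j+k-1}$, so it equals $\tau_j\delta_j^*$ for some $\tau_j\in R$.
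\end{proof}

Part (a) gives the geometric meaning of an allowed shear: it moves each frame of $k$ consecutive vertices by a transvection in the direction $v$. For $k=2$, this operation corresponds to Eickhoff's description of two tame friezes with a common row \cite{Eic26}.

\subsection{Defining $\Phi$}

Let $(\gamma,\delta,t)$ be admissible. By Lemma~\ref{lem:shear}(b) every $\delta^i$ is a path. By Lemma~\ref{lem:shear}(c), $\delta^{i+1}=\Sh(\delta^i;v_i,t_i)$ is an allowed shear for every $i\in\Z$, and not only for $i\geq1$. Put $m_{ij}=\gamma_i^\vee(\delta^i_j)$. If we replace $(\gamma,\delta)$ by $(A\gamma,A\delta)$ with $A\in SL_k(R)$, then admissibility is preserved, $\delta^i$ becomes $A\delta^i$, and $m_{ij}$ is unchanged.

\begin{proposition}\label{prop:phi}
The array $\M=(m_{ij})$ is an $SL_k$-tiling. For all $i,j$ we have
\begin{equation}\label{eq:strip}
(m_{ij},\dots,m_{i+k-1,j})^T=G_i\delta^i_j,
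\end{equation}
as well as $d_{ij}=(\delta^i)_j^*(v_i)$ and $\M^{(k+1)}_{ij}=t_{ij}$.
\end{proposition}

\begin{proof}
Let $a\in[i]^k$. The vector $\delta^a_j-\delta^i_j$ is a combination of $\gamma_{i+k-1},\dots,\gamma_{a+k-2}$, and $\gamma_a^\vee$ vanishes on all of these. This proves \eqref{eq:strip}. Since $\det G_i=1$ and $\delta^i$ is a path, $\M$ is an $SL_k$-tiling.

The matrix $G_i\,(v_i,\delta^i_{j+1},\dots,\delta^i_{j+k-1})$ has first column $e_1$. Its lower right block is the block of $\M$ whose determinant is $d_{ij}$. Taking determinants gives $d_{ij}=(\delta^i)_j^*(v_i)$.

Let $\lambda_b$ be the covectors \eqref{eq:lambda} of the shear from $\delta^i$ to $\delta^{i+1}$. Since $\gamma_{i+k}^\vee(v_i)=(-1)^{k-1}$, equation \eqref{eq:strip} for $i+1$ gives
\[
m_{i+k,b}=\gamma_{i+k}^\vee(\delta^i_b)+(-1)^{k-1}\lambda_b(\delta^i_b).
\]
By Lemma~\ref{lem:shear}(a), $\lambda_b(\delta^i_b)=\lambda_j(\delta^i_b)$ for $b\in[j]^k$. For $b=j+k$ we have instead
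\[
\lambda_{b}(\delta^i_{b})=\lambda_{j+1}(\delta^i_b)=\lambda_j(\delta^i_b)+(-1)^{k-1}t_{ij}.
\]
Put $\phi=\gamma_{i+k}^\vee+(-1)^{k-1}\lambda_j$. The last row of the $(k+1)\times(k+1)$ block at $(i,j)$ is therefore
\[
\big(\phi(\delta^i_j),\dots,\phi(\delta^i_{j+k})\big)+(0,\dots,0,t_{ij}).
\]
The rows of $G_i$ form a basis, so by \eqref{eq:strip} the first summand is a combination of the other $k$ rows of the block. Hence $\M^{(k+1)}_{ij}=t_{ij}\M^{(k)}_{ij}=t_{ij}$.
\end{proof}

\begin{example}
Let $k=2$ and $\gamma_j=\delta_j=(1,j)^T$. For $t=0$ we get the tame tiling $m_{ij}=j-i$. Since $v_1=\delta_2$, we may instead take $t_{11}=\tau$ arbitrary and all other $t_{ij}=0$. Then $\delta^i_j=\delta_j+\tau(2-j)\gamma_2$ for $i,j\geq2$. Thus $m_{ij}=j-i+\tau(i-2)(j-2)$ in the quadrant $i,j\geq2$, and $m_{ij}=j-i$ elsewhere. The block on rows and columns $1,\dots,4$ is
\[
\begin{pmatrix}0&1&2&3\\-1&0&1&2\\-2&-1&\tau&1+2\tau\\-3&-2&2\tau-1&4\tau\end{pmatrix}.
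\]
Its top left $3\times3$ minor is $\tau$. For a nonzero integer $\tau$, the shear has removed the zeros further down the diagonal. This is why admissibility has to be tested row by row.
\end{example}

\subsection{Defining $\Phi^{-1}$}

Let $\M$ be any $SL_k$-tiling. The covectors $(m_{i1},\dots,m_{ik})$ form a path. By Lemma~\ref{lem:dual} there is a unique path $\gamma$ with $\gamma_i^\vee=(m_{i1},\dots,m_{ik})$. Put
\begin{equation}\label{eq:inverse}
\delta^i_j=G_i^{-1}(m_{ij},\dots,m_{i+k-1,j})^T .
\end{equation}

\begin{lemma}\label{lem:inverse}
There is an array $t$ such that $(\gamma,\delta^1,t)$ is admissible and the paths defined by \eqref{eq:rec} are those in \eqref{eq:inverse}.
\end{lemma}

\begin{proof}
Each $\delta^i$ is a path because $\M$ is an $SL_k$-tiling, and $\delta^i_j=e_j$ for $j\in[k]$. For $i<a\leq i+k-1$, the covector $\gamma_a^\vee$ takes the value $m_{aj}$ on both $\delta^i_j$ and $\delta^{i+1}_j$. Hence $G_i(\delta^{i+1}_j-\delta^i_j)=c_je_1$ for some $c_j\in R$, which means that $\delta^{i+1}_j=\delta^i_j+c_jv_i$. Also $c_j=0$ for $j\in[k]$.

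By Lemma~\ref{lem:shear}(d), $\delta^{i+1}=\Sh(\delta^i;v_i,t_i)$ for some sequence $t_i$. This shear is allowed by part (b) of that lemma. By part (c), $\delta^i=\Sh(\delta^{i+1};v_i,-t_i)$ is allowed as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:phi} shows that $\Phi$ is well defined and identifies the minors of order $k+1$. The triple in Lemma~\ref{lem:inverse} is mapped to $\M$, so $\Phi$ is surjective.

For injectivity, note that each orbit has a unique representative with $\delta_j=e_j$ for $j\in[k]$. For this representative, Lemma~\ref{lem:shear}(a) gives $\delta^i_j=e_j$ for all $i$ and all $j\in[k]$. Hence $\gamma_i^\vee=(m_{i1},\dots,m_{ik})$, and $\M$ determines $\gamma$ by Lemma~\ref{lem:dual}. It then determines $\delta$ by \eqref{eq:strip}, and it determines $t$ because $t_{ij}=\M^{(k+1)}_{ij}$.
\end{proof}

\section{Applications}\label{sec:app}

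We now read off several properties of a tiling from its triple.

\subsection{Rigidity}

The proof above shows that the orbit of $(\gamma,\delta)$ carries the same information as the cross formed by rows $1,\dots,k$ and columns $1,\dots,k$. So every $SL_k$-tiling shares its cross with exactly one tame tiling, namely $\Phi(\gamma,\delta,0)$.

\begin{corollary}
The tame tiling $\Phi(\gamma,\delta,0)$ is the only $SL_k$-tiling with its cross if and only if each determinant $\det(\gamma_i,\delta_{j+1},\dots,\delta_{j+k-1})$ is a non-zero-divisor.
\end{corollary}

\begin{proof}
If all of them are non-zero-divisors, then \eqref{eq:rec} forces $t_i=0$ for one $i$ after another. If $\tau\neq0$ annihilates $\delta_j^*(v_i)$, then the array whose only nonzero entry is $t_{ij}=\tau$ is admissible.
\end{proof}

\subsection{Periodicity}

For tame tilings, the columns are periodic exactly when $\delta$ is \cite{PS25}. In general the shears must also be balanced.

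\begin{proposition}\label{prop:per}
Let $\M=\Phi(\gamma,\delta,t)$, $n\geq1$ and $\sigma\in\{1,(-1)^{k-1}\}$. Then $m_{i,j+n}=\sigma m_{ij}$ for all $i,j$ if and only if, for all $i,j$,
\[
\delta_{j+n}=\sigma\delta_j,\qquad t_{i,j+n}=\sigma t_{ij},\qquad\sum_{l=1}^nt_{il}(\delta^i)_l^*=0 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:strip}, the condition on $\M$ says that every $\delta^i$ satisfies $\delta^i_{j+n}=\sigma\delta^i_j$. Suppose that $\delta^i$ does. Then $(\delta^i)^*_{j+n}=\sigma(\delta^i)^*_j$, since $\sigma^{k-1}=\sigma$. As $v_i$ belongs to a basis, Lemma~\ref{lem:shear}(a) shows that $\delta^{i+1}$ has the same property if and only if $\lambda_{j+n}=\lambda_j$ for all $j$. By \eqref{eq:lambda}, this means that $\lambda_{n+1}=0$ and $t_{i,j+n}=\sigma t_{ij}$. By Lemma~\ref{lem:shear}(c), the same conditions govern the step from $\delta^{i+1}$ to $\delta^i$. The claim follows by induction from $\delta^1$ in both directions.
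\end{proof}

\subsection{Friezes}

Call an $SL_k$-tiling a \emph{frieze tiling} if $m_{ij}=0$ for $0\leq j-i\leq k-2$ and $m_{i,i+k-1}=1$. In the tame case these are the tilings with $\gamma=\delta$ \cite{PS25}. In general they come from a single path that is repeatedly sheared along its own vertices.

\begin{theorem}\label{thm:frieze}
Frieze tilings over $R$ are in bijection with the $SL_k(R)$-orbits of pairs $(\delta,t)$ for which all the shears in \eqref{eq:rec} are allowed when one takes $v_i=\delta^i_{i+k-1}$ for $i\geq1$ and $v_i=\delta^{i+1}_{i+k-1}$ for $i\leq0$.
\end{theorem}

\begin{proof}
By \eqref{eq:strip}, $\Phi(\gamma,\delta,t)$ is a frieze tiling if and only if $G_i\delta^i_{i+k-1}=e_1$ for all $i$, that is, $\delta^i_{i+k-1}=v_i$. An allowed shear along $v$ fixes every vertex equal to $v$, so this condition is equivalent to $\delta^{i+1}_{i+k-1}=v_i$. Thus a frieze tiling gives a pair as in the statement, and the pair determines $\gamma$.

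Conversely, given such a pair, put $\gamma_{i+k-1}=v_i$. We must check that $\gamma$ is a path. For $s\geq0$, the vector $v_{i+s}=\delta^{i+s}_{i+s+k-1}$ differs from $\delta^i_{i+s+k-1}$ by a combination of $v_i,\dots,v_{i+s-1}$. Hence $\det(v_i,\dots,v_{i+k-1})=\det(\delta^i_{i+k-1},\dots,\delta^i_{i+2k-2})=1$.
\end{proof}

Finite friezes are included. Take an $SL_k$-frieze of width $n-k-1$, not necessarily tame, place it in the band $0\leq j-i\leq n+k-2$, and extend it by $m_{i,j+n}=(-1)^{k-1}m_{ij}$. Up to this periodicity, the new $k\times k$ blocks are those with $p=j-i\in\{0,\dots,k-2\}$. Such a block is block antidiagonal, with triangular blocks of sizes $p+1$ and $k-1-p$ whose diagonal entries are $1$ and $(-1)^{k-1}$ respectively. Its determinant is $(-1)^{(k-1-p)(k+p)}=1$, so we obtain a frieze tiling. Conversely, in any frieze tiling the blocks with $p=k-2$ force $m_{i,i-1}=(-1)^{k-1}$, which under skew periodicity is the second border of ones. Theorem~\ref{thm:frieze} and Proposition~\ref{prop:per}, with $\sigma=(-1)^{k-1}$, therefore parametrize all finite $SL_k$-friezes over $R$. For $k=2$ and $R=\Z$, compare \cite{Eic26}.

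\subsection{Other determinants}

By Lemma~\ref{lem:scale}, Theorem~\ref{thm:main} also parametrizes the arrays whose adjacent $k\times k$ minors equal a fixed unit. In the tame case one can pass from $\Q$ to $\Z$. This gives the analogue for all $k$ of \cite[Theorem A]{KSSZ26}, from which we borrow the notion of minimality. For an integer $a\geq1$, a \emph{minimal $a$-path} is a sequence that generates $\Z^k$ and in which any $k$ consecutive terms have determinant $a$.

\begin{corollary}
Let $N$ be a nonzero integer. The integer arrays with $\M^{(k)}_{ij}=N$ and $\M^{(k+1)}_{ij}=0$ for all $i,j$ are the arrays $m_{ij}=x_i^TEy_j$, where $x$ is a minimal $a$-path, $y$ is a minimal $b$-path, and $E$ is an integer matrix with $ab\det E=N$. The triple $(x,E,y)$ is unique up to replacing it by $(Ax,A^{-T}EB^{-1},By)$ with $A,B\in SL_k(\Z)$.
\end{corollary}

\begin{proof}
Such arrays clearly have the stated minors. Conversely, Lemma~\ref{lem:scale} and Theorem~\ref{thm:main} over $\Q$ give $m_{ij}=\phi_i(y_j)$, for sequences of rational covectors and vectors whose consecutive determinants are nonzero constants. The groups generated by the $\phi_i$ and by the $y_j$ have full rank and pair integrally, so both are lattices. Taking coordinates in suitably oriented bases gives $x$, $E$ and $y$.

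For uniqueness, the map $u\mapsto(x_i^TEu)_i$ identifies $\Z^k$ with the group generated by the columns of $\M$, and sends $y_j$ to column $j$. So $y$ is unique up to $GL_k(\Z)$, and hence up to $SL_k(\Z)$ because $b>0$. The same holds for $x$, and then $E$ is determined.
\end{proof}

\section{Dimension}\label{sec:dim}

In this section we prove Theorem~\ref{thm:dim}. A vanishing minor $d_{ij}$ frees one parameter $t_{ij}$, but it also imposes one condition. We obtain one inequality from each of these effects, and then combine them so that the number of vanishing minors cancels.

\subsection{Two inequalities}

Let $\M$ be an $SL_k$-tiling over an extension field of $K$, and fix $m,n\geq k$. For $I\subset\Z$, let $h(I)$ be the transcendence degree over $K$ of the entries $m_{ij}$ with $i\in I$ and $j\in[n]$. Let $z_i$ be the number of $j\in[n]$ with $d_{ij}=0$, and put $Z=z_0+\dots+z_{m-k}$.

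\begin{lemma}\label{lem:first}
We have $h([m])\leq k(m+n)+Z$.
\end{lemma}

\begin{proof}
The first $k-1$ rows and the first $k-1$ columns contain at most $(k-1)(m+n)$ entries. Any other entry $m_{ab}$ is the bottom right corner of a $k\times k$ block of determinant $1$, in which its cofactor is $d_{a-k,b-k}$. If this cofactor is nonzero, then $m_{ab}$ is a rational function of lexicographically earlier entries. The cofactor vanishes for at most $m$ entries with $b=k$, and for at most $Z$ entries with $b>k$.
\end{proof}

The second inequality uses the bijection. It says that, in a band of $2k-2$ rows, the conditions and the freed parameters cancel except in the top and bottom rows of minors.

\begin{lemma}\label{lem:second}
For every $i\in\Z$ we have $h([i+1]^{2k-2})\leq4k^2+(k-1)n-z_i-z_{i+k-1}$.
\end{lemma}

\begin{proof}
After renumbering the rows we may assume that $i=0$. Write $\M=\Phi(\gamma,\delta,t)$. Put $\xi^s_j=(\delta^s)^*_j$, and $\lambda^s_j=\sum_{1\leq l<j}t_{sl}\xi^s_l$ for $j\geq1$. By Proposition~\ref{prop:phi} and Lemma~\ref{lem:shear}(c), we have $d_{sj}=\xi^s_j(v_s)=\xi^{s+1}_j(v_s)$ and $\xi^{s+1}_j=\xi^s_j-d_{sj}\lambda^s_j$. Therefore
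\begin{align}
\xi^s_j&=\xi^1_j-\sum_{1\leq a<s}d_{aj}\lambda^a_j&&(1\leq s\leq k-1),\label{eq:xi}\\
\xi^1_j(v_s)&=d_{sj}+\sum_{1\leq a<s}d_{aj}\lambda^a_j(v_s)&&(0\leq s\leq k-1).\label{eq:xiv}
\end{align}

Let $F_1$ be the field generated over $K$ by the coordinates of $\gamma_1,\dots,\gamma_{3k-4}$ and of $\xi^1_{2-k},\dots,\xi^1_0$. Its transcendence degree is at most $4k^2$, and the basis $v_0,\dots,v_{k-1}$ is defined over it. For $j\geq1$ put
\[
F_{j+1}=F_j(d_{0j},\dots,d_{k-1,j},\,t_{1j},\dots,t_{k-2,j}).
\]

We claim that $\xi^1_j,\dots,\xi^{k-1}_j$ are defined over $F_{j+1}$ for all $j\geq1$. Assume this for all smaller indices. Then $\lambda^1_j,\dots,\lambda^{k-2}_j$ are defined over $F_j$. So \eqref{eq:xiv} shows that
\begin{equation}\label{eq:eta}
\xi^1_j=\sum_{s=0}^{k-1}d_{sj}\eta_s
\end{equation}
for some covectors $\eta_s$ defined over $F_j$. Together with \eqref{eq:xi}, this proves the claim.

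Next, the entries counted by $h([1]^{2k-2})$ lie in $F_{n+1}$. Indeed, for $j\in[n]$ the vector $\delta^1_j$ is the unique solution of the linear system
\[
\xi^1_l(x)=0\quad(j-k<l<j),\qquad\xi^1_j(x)=1,
\]
so it is defined over $F_{n+1}$. The same then holds for $\delta^{s+1}_j=\delta^s_j+\lambda^s_j(\delta^s_j)v_s$ when $1\leq s\leq k-2$. For $1\leq a\leq2k-2$, equation \eqref{eq:strip} gives $m_{aj}=\gamma_a^\vee(\delta^s_j)$ with $s=\min(a,k-1)$, and $\gamma_a^\vee$ is defined over $F_1$.

It remains to bound the transcendence degree of $F_{j+1}$ over $F_j$. By Lemma~\ref{lem:dual}, the covectors $\xi^1_{j-k+1},\dots,\xi^1_j$ have determinant $1$. Substituting \eqref{eq:eta} for the last one gives a relation
\[
\sum_{s=0}^{k-1}c_sd_{sj}=1,\qquad c_s\in F_j .
\]
Suppose that exactly $z$ of $d_{0j},\dots,d_{k-1,j}$ vanish. The relation is a nontrivial one among the other $k-z$, so these contribute at most $k-z-1$. Admissibility gives $t_{sj}d_{sj}=0$. Hence $t_{1j},\dots,t_{k-2,j}$ contribute at most $z-z'$, where $z'$ is the number of zeros among $d_{0j}$ and $d_{k-1,j}$. The total is at most $k-1-z'$, and summing over $j\in[n]$ proves the lemma.
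\end{proof}

\subsection{The dimension formula}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By Lemma~\ref{lem:extend}, the generic point of any irreducible component of $X_{m,n}$ is the block on rows $[m]$ and columns $[n]$ of a tiling over an extension field of $K$. The dimension of the component is $H=h([m])$.

Consider the intervals $[i+1]^{2k-2}$ with $3-2k\leq i\leq m-1$. There are fewer than $m+2k$ of them, and those with $i$ in any fixed residue class modulo $2k-2$ cover $[m]$. Transcendence degree is subadditive, so Lemma~\ref{lem:second} gives
\[
(2k-2)H\leq\sum_{i=3-2k}^{m-1}h([i+1]^{2k-2})\leq(m+2k)\big(4k^2+(k-1)n\big)-2Z .
\]
Adding twice the inequality of Lemma~\ref{lem:first} eliminates $Z$. After dividing by $2k$ we obtain
\[
H\leq\frac{k-1}{2k}mn+(2k+1)m+kn+4k^2\leq\frac{k-1}{2k}mn+4k(m+n),
\]
where we used $4k^2\leq km+3kn$.

For the lower bound we extend the wild $SL_2$-tiling of \cite[Equation (3)]{BR10} to all $k$. Choose an arbitrary upper unitriangular $k\times k$ matrix $U^{pq}$ for each $p,q\in\Z$, and set
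\begin{equation}\label{eq:family}
m_{pk+a,\,qk+b}=(-1)^{(k-1)(p+q)}U^{pq}_{ab}\qquad(a,b\in[k]).
\end{equation}
In an adjacent $k\times k$ block, sort the rows by $a$ and the columns by $b$. The signs of these two cyclic permutations cancel the signs in \eqref{eq:family}, and what remains is upper unitriangular. So \eqref{eq:family} is an $SL_k$-tiling. Thus $X_{m,n}$ contains an affine space of dimension
\[
\binom k2\Big\lfloor\frac mk\Big\rfloor\Big\lfloor\frac nk\Big\rfloor\geq\frac{k-1}{2k}(m-k)(n-k)\geq\frac{k-1}{2k}mn-\frac k2(m+n).\qedhere
\]
\end{proof}

The theorem also gives the entropy of tilings over a large finite field, or of integer tilings with bounded entries, up to an additive error of $\log k$.

\begin{corollary}
Let $S$ be a finite subset of a field with $0,\pm1\in S$, and let $N_S(n)$ be the number of points of $X_{n,n}$ with all entries in $S$. As $n\to\infty$,
\[
\frac{k-1}{2k}\log|S|-o(1)\leq\frac{\log N_S(n)}{n^2}\leq\frac{k-1}{2k}\log|S|+\log k+o(1).
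\]
\end{corollary}

\begin{proof}
The lower bound comes from \eqref{eq:family}. For the upper bound, work over an algebraic closure, and define the degree of a closed set as the sum of the degrees of its irreducible components. B\'ezout's inequality \cite{Hei83} states that $\deg(V\cap W)\leq\deg V\deg W$. Hence $\deg X_{n,n}\leq k^{n^2}$.

An irreducible variety $V$ has at most $\deg V\cdot|S|^{\dim V}$ points with coordinates in $S$. This follows by induction on $\dim V$, on intersecting $V$ with the $|S|$ hyperplanes where a chosen nonconstant coordinate takes a value in $S$. Now apply Theorem~\ref{thm:dim}.
\end{proof}

\section{Density}\label{sec:dens}

Following \cite{Zab25}, the \emph{wild density} of a tiling is the upper limit of the proportion of wild positions in large discs about the origin. We first bound it from above, and then construct tilings that come close to the bound.

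\begin{lemma}\label{lem:upper}
In an $SL_k$-tiling over an integral domain, no $k$ consecutive positions in a row are all wild.
\end{lemma}

\begin{proof}
Any $k$ consecutive covectors $(\delta^i)^*_j$ form a basis, so one of them is nonzero on $v_i$. For that $j$, admissibility forces $t_{ij}=0$.
\end{proof}

\subsection{Alternating two friezes}

The construction below fills the plane with diagonal bands taken alternately from two Conway--Coxeter friezes. It was suggested by the square windows of zeros in number walls of Toeplitz determinants \cite{Lun09}.

\begin{lemma}\label{lem:tri}
If $r$ is a positive multiple of $4$, then the $r$-gon has two triangulations whose quiddities differ by $\pm1$ at every vertex.
\end{lemma}

\begin{proof}
For $r=4$, take the quiddities $(1,2,1,2)$ and $(2,1,2,1)$. To pass from $r$ to $r+4$, glue a triangulated hexagon to the same side of each polygon. Use the hexagons with quiddities $(2,3,1,2,3,1)$ and $(2,2,2,1,4,1)$ respectively, glued along the side joining the first and last vertices. The differences at the old vertices are unchanged, and those at the four new vertices are $\pm1$.
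\end{proof}

\begin{proposition}\label{prop:wild}
Let $r$ be a positive multiple of $4$ and let $k=r+2$. There is an integer $SL_k$-tiling whose wild positions are exactly the $(i,j)$ with $i\not\equiv j\pmod r$.
\end{proposition}

\begin{proof}
All congruences below are modulo $r$. Let $(p_i)$ and $(q_i)$ be the quiddities from Lemma~\ref{lem:tri}, and put $\eps_i=q_i-p_i=\pm1$. Let $x$ and $y$ be corresponding paths as in Theorem~\ref{thm:CC}. The arrays $A_{ij}=\det(x_i,x_j)$ and $B_{ij}=\det(y_i,y_j)$ have rank two. They change sign when $j$ increases by $r$, they vanish exactly when $i\equiv j$, and they agree and equal $\pm1$ when $j-i\equiv\pm1$. So we may define $\M$ by
\begin{equation}\label{eq:band}
m_{ij}=\begin{cases}A_{ij}&\text{if $\ell$ is even},\\B_{ij}&\text{if $\ell$ is odd},\end{cases}
\qquad\text{whenever }\ \ell r-1\leq j-i\leq(\ell+1)r+1 .
\end{equation}
Write $C_j$, $A_j$ and $B_j$ for the $j$-th columns of $\M$, $A$ and $B$, regarded as functions of $i$. Then $C_j-C_{j+r}=\omega_j$, where $\omega_j=A_j+B_j$.

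\smallskip
\emph{Step 1: a difference operator.} On integer sequences define
\[
(Pf)_i=f_{i-1}-p_if_i+f_{i+1},\qquad(Qf)_i=f_{i-1}-q_if_i+f_{i+1},\qquad L=Q\eps P,
\]
where $\eps$ acts by pointwise multiplication. Since $P-Q=\eps$, the operator $\eps P$ is zero on $\ker P$ and is the identity on $\ker Q$. It follows that $\ker L=\ker P\oplus\ker Q$. We identify this group with $\Z^2\oplus\Z^2$ by sending $(u,u')$ to the sequence $\det(x_i,u)+\det(y_i,u')$. Then $A_j=(x_j,0)$, $B_j=(0,y_j)$ and $\omega_j=(x_j,y_j)$. The operator $L$ has order four and its extreme coefficients are $\pm1$. So restriction to four consecutive indices is an isomorphism $\ker L\to\Z^4$.

Let $g=\eps PC_j$. For $\ell r\leq j-i\leq(\ell+1)r$, equation \eqref{eq:band} gives $g_i=0$ if $\ell$ is even and $g_i=B_{ij}$ if $\ell$ is odd. Hence $(Qg)_i=0$ when $i\not\equiv j$. When $i\equiv j$, we have $g_i=0$, one of $g_{i-1},g_{i+1}$ is $0$, and the other is $\pm1$. Thus
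\begin{equation}\label{eq:LC}
(LC_j)_i=\pm1\ \text{ if }i\equiv j,\qquad(LC_j)_i=0\ \text{ otherwise}.
\end{equation}

\smallskip
\emph{Step 2: reduction to a $4\times4$ determinant.} Let $s\in\{2,3\}$, and consider the block on rows $I=[i]^{r+s}$ and columns $[j]^{r+s}$. Up to sign, column operations replace its last $s$ columns by $\omega_j,\dots,\omega_{j+s-1}$. Now replace each column $f$ by its first four values, followed by the values of $Lf$ at $i+2,\dots,i+r+s-3$. This is a triangular row operation with diagonal entries $\pm1$.

By \eqref{eq:LC}, each of the $r+s-4$ new rows has a single nonzero entry, equal to $\pm1$, and these entries lie in distinct columns among $C_j,\dots,C_{j+r-1}$. Expand along these rows. The surviving columns are the $\omega$'s and the $C_c$ with $c\in[j]^r$ and
\[
c=i+(\ell+1)r+a,\qquad s-2\leq a\leq1,\quad\ell\in\Z .
\]
For such $c$ and for $i'\in I$ we have $\ell r-1\leq c-i'\leq(\ell+1)r+1$. So $C_c$ agrees on $I$ with $A_c$ if $\ell$ is even, and with $B_c$ if $\ell$ is odd. Up to sign, $\M^{(r+s)}_{ij}$ is therefore the determinant in $\Z^2\oplus\Z^2$ of $\omega_j,\dots,\omega_{j+s-1}$ and these $4-s$ vectors $A_c$ or $B_c$.

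\smallskip
\emph{Step 3: the minors of order $k$.} Let $s=2$. Up to exchanging the roles of $x$ and $y$, the two further vectors are $(x_c,0)$ and $(x_{c+1},0)$ if $j\not\equiv i+1$. If $j\equiv i+1$, they are $(x_j,0)$ and $(0,y_{j+r-1})=(0,-y_{j-1})$. In both cases they generate $\Z^2\oplus\Z^2$ together with $\omega_j$ and $\omega_{j+1}$. Hence $\M^{(k)}_{ij}=\pm1$.

\smallskip
\emph{Step 4: the minors of order $k+1$.} Let $s=3$. Up to exchanging $x$ and $y$, the further vector is $(x_c,0)$ with $c\equiv i+1$. Since
\[
\omega_j-q_{j+1}\omega_{j+1}+\omega_{j+2}=(-\eps_{j+1}x_{j+1},0),
\]
the determinant is $\pm\det(x_{j+1},x_c)\det(y_j,y_{j+1})=\pm A_{j+1,c}$. So $\M^{(k+1)}_{ij}\neq0$ exactly when $i\not\equiv j$.

\smallskip
\emph{Step 5: the signs.} Suppose that $i\not\equiv j$, and choose $c\equiv i$ with $j<c<j+r$. On rows $[i+1]^{r+1}$, the columns $C_c,C_{c+1},C_{c+2}$ lie within a single band of \eqref{eq:band}, so they are linearly dependent. Hence $\M^{(k-1)}_{i+1,j+1}=0$. Together with Step 4, this shows that the left side of \eqref{eq:DJ} vanishes for all $i,j$. So the array of signs $\M^{(k)}_{ij}$ has vanishing adjacent $2\times2$ minors, and is therefore of the form $\alpha_i\beta_j$. Lemma~\ref{lem:scale} completes the proof.
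\end{proof}

\subsection{The density bounds}

To reach the remaining values of $k$, we raise $k$ by one at a time.

\begin{lemma}\label{lem:raise}
Suppose that the wild positions of some integer $SL_k$-tiling contain a doubly periodic set of density $\rho$. Then the wild positions of some integer $SL_{k+1}$-tiling contain a doubly periodic set of density $\rho k^2/(k+1)^2$.
\end{lemma}

\begin{proof}
Insert a new row after every $k$ rows and a new column after every $k$ columns. Put $1$ where a new row meets a new column, and $0$ in the other new places. An adjacent block of size $k+1$ contains exactly one new row and one new column. Its determinant is $(-1)^{a+b}$, where $a$ and $b$ are their places in the block, so Lemma~\ref{lem:scale} applies.

An adjacent block of size $k+2$ whose first row and first column are old also contains exactly one new row and one new column. Up to sign, its determinant is the corresponding minor of order $k+1$ of the original tiling. So every wild position stays wild.
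\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dens}]
Lemma~\ref{lem:upper} gives $\rho_k\leq1-1/k$. Proposition~\ref{prop:wild} gives $\rho_k\geq1-1/(k-2)$ when $k\geq6$ and $k\equiv2\pmod4$.

The bound $\rho_k\geq1-8/k$ is trivial for $k\leq8$. For larger $k$, choose $k_0\equiv2\pmod4$ with $k-3\leq k_0\leq k$, so that $k_0\geq6$. Applying Lemma~\ref{lem:raise} $k-k_0$ times to the tiling of Proposition~\ref{prop:wild} gives
\[
\rho_k\geq\frac{k_0^2}{k^2}\Big(1-\frac1{k_0-2}\Big)\geq1-\frac6k-\frac{3}{2k}>1-\frac8k .\qedhere
\]
\end{proof}

\end{document}
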